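# The Spectrum of Drifting Axion Oscillations at Finite Amplitude

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the scalar power spectrum for an inflaton potential with a rapid sinusoidal modulation whose period and height both drift. We expand only in the ratio of the Hubble rate to the oscillation frequency. The slow roll parameters, the drift and the height of the modulation are kept to all orders, and the potential may have local minima provided the field rolls over them. A single formula with a uniform error estimate gives the amplitude and phase of the oscillations, from small ripples up to exponential amplification. In a scale-invariant prototype both are complete elliptic integrals. For weak modulations we obtain a drifting template with no adjustable parameter, which explains the shifts of the axion decay constant that Flauger, McAllister, Silverstein and Westphal found by fitting.

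## 1 Introduction: Resonant Features with Drift

Oscillations in the primordial power spectrum would reveal a periodic structure in the inflaton potential. Current CMB data limit their amplitude to a few percent [2, 3]. Interpreting these limits, or a future detection, requires an accurate map from the potential to the spectrum. The phase is the demanding part of this map, because it can run through a thousand radians across the observed scales.

In axion monodromy [4, 5] the potential is

$$V(\phi)=V_0(\phi)+\Lambda^4(\phi)\cos\theta(\phi). \tag{1.1}$$

Flauger, McAllister, Silverstein and Westphal [1] showed that the adjustment of moduli makes $\theta$ a nonlinear function of $\phi$, and they proposed templates for the resulting drift. Their analytic template is first order in $\Lambda^4$ and lowest order in slow roll. They found that two further orders in slow roll matter, left that calculation open, and compensated by refitting the decay constant to numerical spectra.

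Several parts of the problem are understood.

- The signal comes from a resonance inside the horizon [5, 6]. For weak modulations it can be evaluated by stationary phase, including on backgrounds far from de Sitter space [7].
- For a linear potential with constant period, Motohashi and Hu [8] found the running amplitude, frequency and phase through second order in the generalized slow roll expansion.
- Miranda, Hu, He and Motohashi [9] showed that a subhorizon excitation of any size multiplies the spectrum by $\cosh\mathcal B-\sinh\mathcal B\cos\Theta$. They estimated $\mathcal B$ and $\Theta$ by exponentiating the first order result, with corrections from cubic order.
- For rolling axions outside the inflationary context, Fonseca et al. [10] found the growth exponent when the barriers are low and the amplification is large. Eröncel et al. [11], extending [12], found the exact Floquet exponent in flat space and used its time integral as an ansatz for the envelope of the modes. See [13] for a related adiabatic treatment.

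Our goal is to determine $\mathcal B$ and $\Theta$ for the general potential (1.1), assuming only a high frequency and a regular inflationary history. The answer is equation (2.10). To our knowledge this uniform formula is new, as are the closed forms (4.2) and (4.4). It contains the leading template of [1], the form of [9] and the exponent of [10] as limits. We work to linear order in the fluctuations throughout.

In §2 we state the result and set up the two tools on which it rests. We derive it in §3. In §4 we evaluate it in a solvable prototype, and in §5 we apply it to the power-law drift of [1]. We conclude in §6.

## 2 Drifting Resonance: General Theory

### 2.1 The mean background

Set $M_p=1$, orient $\theta$ so that it increases with time, and use it as the clock. Let $f=|d\phi/d\theta|$. We mark the exact background with hats and write $\hat v=|\dot\phi|$. The Hamilton–Jacobi equations are

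$$\frac{d\hat H}{d\theta}=-\frac{f\hat v}{2},\qquad \frac{d\ln\hat a}{d\theta}=\frac{f\hat H}{\hat v},\qquad \hat v^2=2(3\hat H^2-V). \tag{2.1}$$

Let $\langle\cdot\rangle$ denote the average over the explicit periodic dependence on $\theta$, with everything else fixed. We define a *mean background* $H$, $a=e^N$ by

$$v^2=2(3H^2-V_0),\qquad g=\frac{2\Lambda^4}{v^2},\qquad r=\sqrt{1-g\cos\theta}, \tag{2.2}$$

$$\frac{dH}{d\theta}=-\frac{fv}{2}\langle r\rangle,\qquad \frac{dN}{d\theta}=\frac{fH}{v}\langle r^{-1}\rangle\equiv\frac1\alpha . \tag{2.3}$$

These equations contain no oscillations. Here $\alpha$ is the frequency in Hubble units, and $g=1$ is the threshold at which the field is trapped. With elliptic parameter $m=2g/(1+g)$,

$$\langle r\rangle=\frac2\pi\sqrt{1+g}\,E(m),\qquad \langle r^{-1}\rangle=\frac{2K(m)}{\pi\sqrt{1+g}} .$$

We also need

$$w=\frac{av}{2f},\quad w_\pm=w\sqrt{1\pm g},\quad z=\frac{av}{H}(1-g^2)^{1/4},\quad \eta=\int_\theta^\infty\frac{\langle r\rangle\,d\theta}{2w\sqrt{1-g^2}} . \tag{2.4}$$

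At $g=0$, $z$ is the usual pump field and $\eta$ is the conformal time remaining.

We make three assumptions.

1. The derivatives of $\ln H$, $\ln v$, $\ln f$ and $\ln\Lambda$ with respect to $N$ are bounded at every order. They need not be small.
2. The frequency $\alpha$ stays within a fixed factor of a large number $1/\varepsilon$, and $g_m=\sup g$ is bounded away from $1$.
3. The logarithmic $N$-derivatives of $aH$, $z$ and $w_\pm$ exceed a positive constant.

The third assumption says that the universe inflates on an attractor and that each mode resonates once. As usual we extend the history to $N=\pm\infty$, for instance by letting $v/H$, $g$ and $\alpha$ level off outside the range of interest.

We set $\hat a=a$ at a point $N=0$ where $\sin\theta=0$, and consider modes that resonate within a fixed number of e-folds of it. The constants in our error terms depend only on this number and on the bounds above. In particular they are uniform as $g_m\to0$.

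### 2.2 The power spectrum

The smooth part of the spectrum comes from the equation

$$\frac{d}{d\eta}\Big(z^2\frac{d\zeta_s}{d\eta}\Big)+k^2z^2\zeta_s=0,\qquad \zeta_s\to\frac{e^{ik\eta}}{z\sqrt{2k}}\quad(\eta\to\infty). \tag{2.5}$$

Write its frozen value as $\zeta_s(0)=i|\zeta_s(0)|e^{i\varphi_k}$, and set $\Delta_s^2=k^3|\zeta_s(0)|^2/2\pi^2$. This is an ordinary featureless problem. If $z$ is a power of $\eta$, the Hankel solution gives $2\varphi_k=\frac\pi2(1-n_s)$, the phase shift noted in [9].

For the oscillating part, define

$$q=\frac kw,\qquad \lambda=\frac1{2r(q+r)},\qquad R=\sqrt{|(q^2-1)^2-g^2|}. \tag{2.6}$$

A mode enters the instability band $w_-<k<w_+$ at $\theta_{\rm in}$ and leaves it at $\theta_{\rm out}$. Outside the band its frequency per unit $\theta$ will turn out to be

$$\nu=\tfrac12\pm\langle\lambda\rangle R, \tag{2.7}$$

with the upper sign for $k>w_+$. The spectrum depends on two integrals,

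$$S=\int_{\theta_{\rm in}}^{\theta_{\rm out}}\langle\lambda\rangle R\,d\theta,\qquad \Psi=\theta_{\rm out}+2\int_{\theta_{\rm out}}^\infty\nu\,d\theta, \tag{2.8}$$

and on a Stokes phase,

$$\chi=\frac\pi4+\arg\Gamma(1+i\mu)+\mu-\mu\ln\mu,\qquad \mu=\frac S\pi . \tag{2.9}$$

Our main result is that, for the attractor solution in the Bunch–Davies state,

$$\boxed{\ \frac{\Delta_{\mathcal R}^2(k)}{\Delta_s^2(k)}=2e^{2S}-1-2e^{S}\sqrt{e^{2S}-1}\,\cos\Theta+O\big(e^{2S}\mathcal E\big)\ } \tag{2.10}$$

where

$$\Theta=\Psi-2\varphi_k-\chi,\qquad \mathcal E=g_m\sqrt\varepsilon+\varepsilon .$$

Oscillations of order unity occur at $g\sim\sqrt\varepsilon$, where the error is $O(1/\alpha)$. For $g$ of order unity, $S$ is of order $\alpha$, and the error is a fraction $O(\alpha^{-1/2})$ of the envelope. In both cases the error in the phase vanishes at high frequency, although the phase itself grows like $\alpha$.

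### 2.3 Time reversal and averaging

A relative correction of order $\varepsilon$ to a frequency would change $\Theta$ by order unity. We first show that reflection in $\theta$ forbids such corrections.

Below, terms displayed at order $\varepsilon$ are smooth functions of $(\theta,N)$, periodic in $\theta$, whose derivatives obey the same bounds as the terms themselves. "Even" and "odd" refer to $\theta\to-\theta$ at fixed $N$. Remainders of order $\varepsilon^2$ are never differentiated.

Put $\hat H=H+v^2x/H$. Assumption 1 and (2.3) bound $v/H$, so $\hat v=v\,[r+6x/r+O(x^2)]$ and

$$\alpha\frac{dx}{d\theta}=-\frac{r-\langle r\rangle}{2\langle r^{-1}\rangle}-\Big(\frac{3}{r\langle r^{-1}\rangle}+\partial_N\ln\frac{v^2}{H}\Big)x+O(x^2). \tag{2.11}$$

The source is even and has zero mean, so it is cancelled by an odd periodic term $x_1=O(g\varepsilon)$. The residual at order $\varepsilon$ is then odd. It therefore has zero mean and is cancelled by a periodic term of order $\varepsilon^2$.

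The remaining source is $O(\varepsilon^2)$ per e-fold. Homogeneous solutions decay like $H/(a^3v^2)\sim1/(z^2aH)$, which is exponential by assumption 3. Iterating the retarded integral equation gives the attractor, $x=x_1+O(\varepsilon^2)$. Integrating the second equation of (2.1) in the same way, we find

$$\frac{\hat H}{H},\quad \frac{\hat v}{vr},\quad \frac{\hat a}{a}\ =\ 1+g\varepsilon\cdot(\text{odd})+O(\varepsilon^2). \tag{2.12}$$

For $\ln\hat a$ the remainder grows as $\varepsilon^2(1+|N|)$. This growth will always multiply an exponentially decaying factor, and we leave it implicit.

The Mukhanov variable $u=\hat z\zeta$, with $\hat z=\hat a\hat v/\hat H$, obeys $u''+(k^2-\hat z''/\hat z)u=0$ in conformal time $\tau$. The background equations give

$$\frac{\hat z''}{\hat z}=\hat a^2\Big(-V_{\phi\phi}-\frac{2\dot\phi V_\phi}{\hat H}+2\hat H^2-\frac72\dot\phi^2+\frac{\dot\phi^4}{2\hat H^2}\Big)=2gw^2\big[\cos\theta+\varepsilon\cdot(\text{odd})\big]+O(\varepsilon^2w^2).$$

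Thus $Y=(u,u'/k)$ satisfies

$$\frac{dY}{d\theta}=\big[M_0+\varepsilon M_1+O(\varepsilon^2)\big]Y,\qquad M_0=\frac1{2r}\begin{pmatrix}0&q\\-q+2g\cos\theta/q&0\end{pmatrix}, \tag{2.13}$$

where $M_1=O(g)$ is odd and off-diagonal. At large $q$, the term of each order is an $O(q)$ multiple of $J=i\sigma_2$ plus a part of order $1/q$.

Let $\mathcal A$ be the algebra of matrices with even diagonal and odd off-diagonal entries. A change of frame $Y=Q\tilde Y$, with $Q\in\mathcal A$ and $\det Q=1$, sends

$$\varepsilon M_1\to\varepsilon Q^{-1}M_1Q-\alpha^{-1}Q^{-1}\partial_NQ .$$

So $M_1$ remains a traceless element of $\mathcal A$, and **its average is a multiple of $\sigma_3$**.

Suppose $Q$ makes $M_0$ independent of $\theta$. A further transformation $1+\varepsilon P$, with

$$\partial_\theta P-[M_0,P]=M_1-\langle M_1\rangle,$$

replaces $M_1$ by its average. Fourier expansion solves this equation whenever the difference of the eigenvalues of $M_0$ stays away from $ij$ for all nonzero integers $j$. We call this step *averaging*.

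### 2.4 An exact rotating frame

Freeze $N$, and in this subsection let a dot denote $2r\,\partial_\theta$. Then

$$\dot\theta=2r,\qquad \dot r=g\sin\theta,\qquad \ddot r=2gr\cos\theta,$$

and the leading part of (2.13) is $\ddot u+(q^2-2g\cos\theta)u=0$. This is the one-gap Lamé equation of [11, 12]. We need a form of its solution that stays regular at the band edges and as the band closes.

Set $h=\dot r/(q+r)$ and $u_2=(\dot u-hu)/q$. Since $\dot h+h^2=\ddot r/(q+r)$,

$$\dot u=hu+qu_2,\qquad \dot u_2=-hu_2-\Big(q-\frac{2g\cos\theta}{q+r}\Big)u .$$

For a real solution define $\psi=e^{i\theta/2}(u+iu_2)$. Using $\sin\theta+i\cos\theta=ie^{-i\theta}$ and $r^2+g\cos\theta=1$, we obtain

$$\partial_\theta\psi=-i\lambda\big[(q^2-1)\psi-g\psi^*\big]. \tag{2.14}$$

No counter-rotating term has been dropped. All dependence on $\theta$ is in the overall factor $\lambda$.

Inside the band, the mean growth rate is $\langle\lambda\rangle R$. Outside it, define

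$$d=\rho\,{\rm Re}\,\psi+\frac i\rho\,{\rm Im}\,\psi,\qquad \rho^4=\frac{q^2-1-g}{q^2-1+g},\qquad c=e^{-i\theta/2}d . \tag{2.15}$$

Then $\partial_\theta c=-i(\frac12\pm\lambda R)c$, which establishes (2.7). Each of these changes of frame is unimodular and lies in $\mathcal A$.

## 3 Drifting Resonance: Evolution of a Mode

Choose a window that contains the band crossing and extends a small fixed number of e-folds beyond each edge, so that $|2\nu-1|\le\frac12$ in the margins. Place its ends at $\theta\in4\pi\mathbb Z$. We follow real solutions before, through and after this window.

### 3.1 Above the band

The frozen equation has no higher bands, but friction and drift open them slightly. We must bound their effect. Before the window, the map from $Y$ to $c$ is $1+O(g/q^2)$, so (2.13) becomes

$$\frac{dc}{d\theta}=-i\Omega c+\varepsilon Fc^*+O(\varepsilon^2/q)|c|,\qquad \Omega=\Omega_0+O(\varepsilon q),$$

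with $\Omega$ real, $\Omega_0=\frac12+\lambda R\sim q$ and $F=O(g/q)$. The substitution $c\to c+\varepsilon Fc^*/(2i\Omega_0)$ preserves this form and replaces $F$ by $-\partial_\theta(F/2i\Omega_0)$. After three such steps $F=O(g/q^4)$.

Now write $\int\Omega\,d\theta=\int\nu\,d\theta+\xi+\vartheta$. Here $\xi=O(q)$ is periodic, and $\vartheta$ has variation $O(q)$ per e-fold. In the interaction picture the coupling is $\varepsilon F\exp(2i\int\Omega\,d\theta)$.

Expand $Fe^{2i\xi}$ in a Fourier series. The $j$th term of the coupling has phase $\Phi_j=2\int\nu\,d\theta-j\theta$. Its amplitude, including $e^{2i\vartheta}$, has size and variation per e-fold of order $\varepsilon g/[q(1+j^2)]$.

These phases are nondegenerate. Indeed,

$$2\nu-1=\sqrt{(k^2-w_+^2)(k^2-w_-^2)}\,\Big\langle\frac1{wr(k+wr)}\Big\rangle,\qquad (wr)^2=w_-^2\cos^2\tfrac\theta2+w_+^2\sin^2\tfrac\theta2 .$$

By assumption 3 every factor decreases with $N$, and $1/(wr)$ does so exponentially. Hence $|d^2\Phi_j/d\theta^2|\gtrsim\varepsilon$.

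Van der Corput's lemma [14] states that

$$\Big|\int Ae^{i\Phi}\Big|\lesssim(\min|\Phi''|)^{-1/2}\big(\sup|A|+{\rm Var}\,A\big).$$

Summing over $j$ and over e-folds, the integral of the coupling over any interval is $O(g_m\sqrt\varepsilon)$. The integral of its modulus is $O(g_m)$. One integration by parts in the Dyson equation then shows that the interaction picture propagator is $1+O(\mathcal E)$. Up to this error, $c$ reaches the window having only rotated.

### 3.2 Crossing the band

Write (2.14) in real form as $\partial_\theta\psi=\lambda\mathsf K\psi$. The frame $Q=\exp[\mathsf K\int_0^\theta(\lambda-\langle\lambda\rangle)]$ lies in $\mathcal A$, equals $1$ at the ends of the window, and replaces $\lambda$ by $\langle\lambda\rangle$. Averaging is allowed throughout the window and gives

$$\frac{d\psi}{dN}=-iD\psi+(iG+\gamma)\psi^*+O(\varepsilon)|\psi|,\qquad D=\alpha\langle\lambda\rangle(q^2-1),\quad G=\alpha\langle\lambda\rangle g . \tag{3.1}$$

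The real function $\gamma=O(g)$ is the $\sigma_3$ term of §2.3.

We now use the comparison equation method [15, 16]. The function $D^2-G^2$ has two simple zeros. Define an increasing coordinate $s(N)$ by

$$(s^2-B^2)\,ds^2=(D^2-G^2)\,dN^2,$$

with the zeros sent to $s=\mp B$. This requires $\pi B^2/2=S$. The standard property of this map [16] is that $\sqrt\varepsilon\,s(N)$ is smooth with nonvanishing derivative, uniformly as the zeros merge.

Let $\tilde\rho^4=(s+B)/(s-B)$. Multiply ${\rm Re}\,\psi$ by $\rho/\tilde\rho$ and divide ${\rm Im}\,\psi$ by it. The quantity $(\rho/\tilde\rho)^4$ is a ratio of divided differences taken at the two zeros, which are $O(g)$ apart. It is therefore smooth and equal to $1+O(g)$, so its derivative only changes $\gamma$ by $O(g)$.

Finally, rotating $\psi$ through the angle $\gamma/2G=O(\varepsilon)$ removes $\gamma$. We are left with

$$\frac{d\psi}{ds}=i(s\psi+B\psi^*), \tag{3.2}$$

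plus a perturbation of size $O(\varepsilon)$ per e-fold.

Equation (3.2) is the bosonic Landau–Zener problem [17]. Outside the band, (2.15) with $\rho\to\tilde\rho$ gives the same variable $d$ as before, and the WKB solutions are

$$d=d_{\rm in}e^{i\Phi}\quad(s<-B),\qquad d=d_{\rm out}e^{i\Phi}\quad(s>B),\qquad \Phi=\int_B^{|s|}\sqrt{t^2-B^2}\,dt .$$

They are accurate to $O(\varepsilon)$ at the ends of the window, where $|s|-B\sim\varepsilon^{-1/2}$. With $\mu=B^2/2$,

$$\Phi\to\tfrac12s^2-\mu\ln(\sqrt2|s|)+\tfrac12\mu(\ln\mu-1)\qquad(|s|\to\infty).$$

Treating $\psi$ and $\psi^*$ as independent, an exact solution of (3.2) is given by parabolic cylinder functions:

$$(\psi,\psi^*)=\big(\sqrt\mu\,e^{i\pi/4}\mathsf D_{i\mu-1}(Z),\ \mathsf D_{i\mu}(Z)\big),\qquad Z=-\sqrt2\,e^{i\pi/4}s .$$

At $\arg Z=\pi/4$ one has $\mathsf D_n\sim Z^ne^{-Z^2/4}$. At $\arg Z=-3\pi/4$ one must add $-\sqrt{2\pi}\,e^{-i\pi n}Z^{-n-1}e^{Z^2/4}/\Gamma(-n)$ [18]. Comparing the two ends gives

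$$d_{\rm out}=e^{\pi\mu}d_{\rm in}+\frac{\sqrt{2\pi\mu}\;e^{\pi\mu/2}}{\Gamma(1-i\mu)}\,e^{i\pi/4-i\mu(\ln\mu-1)}\,d_{\rm in}^* .$$

Since $|\Gamma(1-i\mu)|^2=\pi\mu/\sinh\pi\mu$, this is

$$d_{\rm out}=e^Sd_{\rm in}+\sqrt{e^{2S}-1}\,e^{i\chi}d_{\rm in}^* . \tag{3.3}$$

It remains to bound the perturbation. For $B\le1$ the propagator of (3.2) is bounded. For $B\ge1$, the WKB solutions matched through Airy functions bound it by a constant times

$$W(s)W(s')\exp\int_{s'}^s{\rm Re}\sqrt{B^2-t^2}\,dt,\qquad W=|\tilde\rho|+|\tilde\rho|^{-1}.$$

The weight $W^2$ has only inverse square root singularities, so $\int W^2dN=O(1)$. In each term of the Dyson series the exponentials combine to $e^S$. The total correction to (3.3) is therefore $O(\varepsilon e^S)|d_{\rm in}|$.

### 3.3 Below the band

After the window we use $\zeta$ and $\Pi=\hat z^2\zeta'$, which obey

$$\frac{d\zeta}{d\theta}=A_1\Pi,\qquad \frac{d\Pi}{d\theta}=-k^2A_2\zeta,\qquad A_1=\frac{f\hat H^2}{\hat a^3\hat v^3},\quad A_2=\frac{f\hat a\hat v}{\hat H^2}. \tag{3.4}$$

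By (2.12), $X=(z\zeta,\Pi/kz)$ satisfies

$$\frac{dX}{d\theta}=\left[\frac q2\begin{pmatrix}0&\sqrt{1-g^2}/r^3\\-r/\sqrt{1-g^2}&0\end{pmatrix}+\frac{\partial_N\ln z}{\alpha}\sigma_3+\varepsilon M_1+O(\varepsilon^2q)\right]X,$$

with $M_1=O(gq)$ in $\mathcal A$. The first term is the frozen problem of §2.4 in new variables. Let $U(\theta)$ be its propagator from $\theta=0$, let $\rho_0=\rho|_{q=0}$, and take

$$Q=U(\theta)\,{\rm diag}(\rho_0/\rho,\ \rho/\rho_0)\,e^{-\nu\theta J}.$$

This frame lies in $\mathcal A$ and is periodic by (2.15). It equals $1$ when $g$ or $q$ vanishes, so $Q=1+O(gq)$.

At the end of the window $\sin\theta=0$, so $\hat z'/\hat z=O(aH)$ and $z/\hat z=\rho_0+O(\varepsilon)$. The complex combination of the components of $Q^{-1}X$ therefore agrees there with $c$ up to $O(\varepsilon)$, and we keep that name for it. Since $2\nu$ stays below $1$ by a fixed amount, averaging gives

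$$\frac{dc}{dN}=-i\alpha\nu\,c+\big[\partial_N\ln z+O(gq)\big]c^*+O(\varepsilon q)|c| . \tag{3.5}$$

Below the band $\langle(r^2-q^2)^{-1}\rangle=1/R$, so

$$\nu=\frac{qR}{2}\Big\langle\frac1{r(r^2-q^2)}\Big\rangle=\nu_s+O(g^2q^3),\qquad \nu_s=\frac{q\langle r\rangle}{2\sqrt{1-g^2}} . \tag{3.6}$$

The remainder has this form because $\nu$ is odd in $q$, even in $g$, and equal to $q/2$ at $g=0$. For $\nu_s$ we used $(1-g^2)\langle r^{-3}\rangle=\langle r\rangle$, which follows by averaging

$$\partial_\theta\frac{g\sin\theta}{r}=\frac{1-g^2-r^4}{2r^3}.$$

Since $\nu_s\,d\theta=-k\,d\eta$, equation (3.5) with $\nu\to\nu_s$ and without the error terms is exactly (2.5).

We compare the two equations in two stages. Fix a large constant $x_0$.

*Inside the horizon,* while $\alpha\nu\ge x_0$, apply the substitution of §3.1 once to each equation. Then remove the factors $\exp(i\int_\theta^\infty\nu\,d\theta)$ and $e^{ik\eta}$ respectively. The remaining coefficients are $O(\varepsilon/q)$. This is integrable in $N$, so both propagators are bounded.

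By (3.6), the two phases we removed differ by $O(g_m^2q^3/\varepsilon)$. Apart from the $O(\varepsilon q)$ remainder, the coefficients therefore differ by at most a constant times

$$\frac\varepsilon q\Big[g_mq+\min\big(1,\ g_m^2q^3/\varepsilon\big)\Big]\lesssim g_m\sqrt{\varepsilon q}.$$

Here we used $\min(1,t)\le\sqrt t$ and $q\gtrsim\varepsilon$. Since $q$ falls exponentially, the solutions differ by $O(\mathcal E)$.

*After this point,* $q=O(\varepsilon)$. The smooth equation cannot increase $|c/z|$, because $z$ grows. The two equations differ by $O(q)$, whose integral is $O(\varepsilon)$. The quantity ${\rm Re}(c/z)$, which tends to $\zeta$, freezes within a bounded number of e-folds, so these are also relative errors with respect to $|\zeta_s(0)|$.

We can now assemble the result. At the end of the window,

$$c=d_{\rm out}\,e^{-i\Psi/2}\exp\Big(i\int_\theta^\infty\nu\,d\theta\Big).$$

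The frozen curvature perturbation is therefore

$$\zeta=\sqrt{2k}\,|\zeta_s(0)|\ {\rm Re}\big[ie^{i\varphi_k-i\Psi/2}d_{\rm out}\big].$$

By §3.1, the real and imaginary parts of $d_{\rm in}$ have the vacuum covariance: each has variance $1/2k$, and their symmetrized correlation vanishes. Inserting (3.3) and collecting the errors,

$$\frac{\Delta_{\mathcal R}}{\Delta_s}=\Big|e^S-\sqrt{e^{2S}-1}\,e^{-i\Theta}\Big|+O(e^S\mathcal E).$$

Squaring gives (2.10).

### 3.4 Weak modulations

For very small ripples, the additive error $\varepsilon$ in (2.10) could exceed the signal. We therefore compute the term linear in $\Lambda^4$ directly. This also checks the signs and phases above by an independent route.

Take the unperturbed mode $\zeta$, with its phase chosen so that its final value is positive. Integrating the Wronskian of $\delta\zeta$ with ${\rm Im}\,\zeta$ using (3.4) gives the exact first order response

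$$\delta\ln\Delta_{\mathcal R}^2=-2\int d\tau\,z^2\,{\rm Im}\big[\zeta'^2\,\delta\ln A_1+k^2\zeta^2\,\delta\ln A_2\big]. \tag{3.7}$$

The variations are taken at fixed $\theta$, and the modulation is switched on adiabatically.

The integral is dominated by the point $k=w$. There, up to relative corrections of order $\varepsilon$,

$$\delta\ln A_1=\tfrac32g\cos\theta,\qquad \delta\ln A_2=-\tfrac12g\cos\theta,\qquad \zeta=\frac{-i\,e^{i(k\eta-\varphi_k)}}{z\sqrt{2k}} .$$

The resonant part of (3.7) is $-k\int d\tau\,g\sin(\theta+2k\eta-2\varphi_k)$. The second derivative of its phase is $4k^2\beta/\alpha$, where $\beta=d\ln w/dN$. Stationary phase gives

$$\delta\ln\Delta_{\mathcal R}^2=-\delta n_s\Big[\cos\Big(\theta+2k\eta-2\varphi_k-\frac\pi4\Big)+O(\varepsilon)\Big],\qquad \delta n_s=g\sqrt{\frac{\pi\alpha}{2\beta}}, \tag{3.8}$$

with the background evaluated at $k=w$.

On the other hand, as $g\to0$ we have $\lambda\to\frac14$ in the band and $\nu\to q/2$ below it. Equation (2.8) becomes

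$$S\to\frac{\pi\alpha g^2}{16\beta}=\frac{\delta n_s^2}{8},\qquad \Psi\to\theta+2k\eta . \tag{3.9}$$

Since $\chi\to\pi/4$, (2.10) reproduces (3.8). Its linear term is thus accurate to *relative* order $1/\alpha$.

## 4 The Amplitude of Oscillations: A Prototype

Let $g$, $\alpha$ and $\beta$ be constant. This is exact when $f$ is constant and $V_0$ and $\Lambda^4$ are proportional to the same exponential of $\phi$. It is also the limit of any model as its slow roll parameters and drift go to zero. Then $d\theta=-(\alpha/\beta)\,dq/q$, and both integrals in (2.8) can be done.

### 4.1 Closed forms

In the band, parameterize $q^2=1-g\cos\theta'$. Then $q$ and $r$ are the same function of two independent angles, and $S$ is a double average:

$$S=\frac{\pi\alpha}{4\beta}\Big\langle\!\Big\langle\frac{-(1-g^2)+2q^2-q^4}{q^2r(q+r)}\Big\rangle\!\Big\rangle . \tag{4.1}$$

Symmetrizing in $q\leftrightarrow r$ removes the factor $q+r$, and the integrand becomes

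$$-\frac{1-g^2}{2q^2r^2}+\frac1{qr}-\frac{q^2-qr+r^2}{2qr}.$$

Since $\langle r^{-2}\rangle^2=1/(1-g^2)$, its average is $\langle r^{-1}\rangle(\langle r^{-1}\rangle-\langle r\rangle)$. Thus

$$S=\frac{\alpha}{2\pi\beta}\,K(m)\big[(2-m)K(m)-2E(m)\big]. \tag{4.2}$$

For the phase, set $q_\pm=\sqrt{1\pm g}$ and $I=\int_0^{q_-}2\nu\,dq/q$. We use two properties of $\nu$.

First, by (2.7) and (3.6), $2\nu/q-\langle r^{-1}\rangle$ continues to an analytic function in the upper half plane that depends only on $q^2$ and falls as $q^{-2}$. Its real part therefore integrates to zero over $q>0$. In the band, ${\rm Re}\,2\nu=1$.

Second, the measure

$$\frac{d\theta}{r}=\frac{2\,dr}{\sqrt{(q_+^2-r^2)(r^2-q_-^2)}}$$

is invariant under $r\to q_+q_-/r$. Applying this to (2.7) gives, for $q<q_-$,

$$2\nu(q_+q_-/q)=2\nu(q)+\langle r^{-1}\rangle R(q)/q .$$

Use the second property to fold the range $q>q_+$ onto $q<q_-$ in the first. After an integration by parts, with $R(0)=q_+q_-$,

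$$I+\frac12\ln\frac{q_+}{q_-}=\langle r^{-1}\rangle\int_0^{q_-}\frac{1-q^2}{R}\,dq . \tag{4.3}$$

The substitution $q=q_-\sin t$ then yields

$$\Psi=\theta_c+\frac{\alpha}{\pi\beta}\,K(m)\big[2E(1-m)-mK(1-m)\big], \tag{4.4}$$

where $\theta_c$ is the axion phase when $k=\sqrt{w_+w_-}$.

There is a useful check. At small $g$ and fixed $\mu$, (4.4) becomes $\theta_c+\alpha/\beta+\mu\ln(4\alpha/\beta\mu)$, so

$$\Theta=\theta_c+\frac\alpha\beta-2\varphi_k-\frac\pi4+\mu\Big(\ln\frac{4\alpha}{\beta}-1\Big)-\arg\Gamma(1+i\mu). \tag{4.5}$$

The terms $\mu\ln\mu$ in $\Psi$ and $\chi$ have cancelled. They must, because perturbation theory produces only integer powers of $\Lambda^4$.

### 4.2 From ripples to trapping

In the notation of [9], equation (2.10) says that

$$\cosh(\mathcal B/2)=e^S .$$

Exponentiating the first order result would give $\mathcal B=\delta n_s$. For $g\ll1$ we instead have $S=\delta n_s^2/8$, so that

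$$\mathcal B=\delta n_s\Big(1+\frac{\delta n_s^2}{48}+\dots\Big)\quad(\delta n_s\ll1),\qquad \mathcal B\simeq\frac{\delta n_s^2}{4}+\ln4\quad(\delta n_s\gg1).$$

For constant $f$, the exponent (3.9) equals $\pi\Lambda^8/(4f\dot\phi^2|\ddot\phi+H\dot\phi|)$, in agreement with equation (3.9) of [10].

At larger $g$ the modulation also changes the mean motion. Define $b=\Lambda^4/(f|V_0'|)$ and $\alpha_0=|V_0'|/(3H^2f)$. In the de Sitter limit $\beta=1$, and (2.2)–(2.3) with constant $v$ give $3Hv\langle r\rangle=|V_0'|$. Hence

$$\frac{g}{\langle r\rangle^2}=\frac{6b}{\alpha_0},\qquad \alpha=\frac{\pi^2\alpha_0}{4KE},\qquad S=\frac{\pi\alpha_0}{8}\Big[(2-m)\frac KE-2\Big]. \tag{4.6}$$

The smooth spectrum $\Delta_s^2=1/(2\pi z\eta)^2$ is its unmodulated value times $\sqrt{1-g^2}\,\langle r^{-1}\rangle^2$.

The first relation in (4.6) has a unique solution $g<1$ whenever $b<\pi^2\alpha_0/48$. The result therefore extends far beyond the monotonic potentials, which have $b<1$.

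## 5 Templates

### 5.1 Power-law drift

On CMB scales the modulation is weak and (3.8) applies. Consider the model of [1], with $V_0\propto\phi^p$ and

$$\theta=-\gamma_0-\frac{\phi_0}{f_0}\Big(\frac\phi{\phi_0}\Big)^{1+p_f}\equiv-\gamma_0-Ay^\kappa,\qquad y=\frac{\phi^2}{2p},\quad \kappa=\frac{1+p_f}{2}>0 .$$

Set $\mathcal F=-dy/dN$ and $T=aH\eta$. With $\epsilon_H=p\mathcal F^2/4y$, the background equations are

$$\mathcal F\Big[1+\frac{\mathcal F/2y-d\mathcal F/dy}{3-\epsilon_H}\Big]=1,\qquad \frac{dT}{dN}=(1-\epsilon_H)T-1 .$$

They can be iterated to any order in $1/y$. The first terms are

$$\mathcal F\simeq1-\frac1{6y},\qquad \mathcal FT\simeq1+\frac{c_p}{y},\qquad \ln aH\simeq-y+c_p\ln y+\text{const},\qquad c_p=\frac{3p-2}{12}.$$

The frequency is $\alpha=\kappa Ay^{\kappa-1}\mathcal F$, and $\beta\simeq1+(2-2p_f-p)/4y$. Assumption 3 is comfortably satisfied even for the strong drift $p_f\sim10$ discussed in [1].

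Let $y_k$ be the value at horizon exit, $k=aH$, and $y_r$ the value at resonance, $k=aH\alpha/2$. The template is (3.8) with

$$\Psi=\theta(y_r)+\alpha(y_r)T(y_r),\qquad y_r-y_k\simeq\ln\frac{\alpha(y_r)}{2}+c_p\ln\frac{y_r}{y_k}. \tag{5.1}$$

To compare with [1], put $\ell=\ln(\kappa Ay_k^{\kappa-1}/2)$. Then

$$y_r-y_k=\ell+\frac{(c_p+\kappa-1)\ell-\frac16}{y_k}+\dots,$$

and expanding (5.1) gives

$$-\Psi=\gamma_0+Ay_k^\kappa\left\{1+\frac{\kappa(\ell-1)}{y_k}+\frac{\kappa}{y_k^2}\Big[\frac{\kappa-1}{2}\ell^2+c_p(\ell-1)-\frac16\Big]+O\Big(\frac{\ell^3}{y_k^3}\Big)\right\}. \tag{5.2}$$

These are the two orders in slow roll left open in [1]. The coefficients grow as powers of $\ln\alpha$, because the phase is imprinted about $\ln(\alpha/2)$ e-folds before horizon exit. The implicit form (5.1) sums these logarithms and is the better one to use.

### 5.2 The shift in the decay constant

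Because $\theta+2k\eta$ is stationary at the resonance, the observed frequency is $d\Psi/d\ln k=\alpha T$, evaluated at $y_r$. The template of [1] uses $y=N_0-\ln(k/k_\star)$ and a fitted constant $\tilde f$ in place of $f_0$. Equating the two frequencies at the pivot gives

$$\frac{\tilde f}{f_0}\simeq\Big(\frac{y_r}{N_0}\Big)^{1-\kappa}\Big(1+\frac{c_p}{y_r}\Big)^{-1}. \tag{5.3}$$

The two examples in [1] have $p=4/3$ and $p_f=-1/3$. That paper adopts $\phi_0=12.38$, $\phi_{\rm end}=0.59$ and $N_\star=57.5$, so $N_0=57.63$.

The value $y_\star$ at which the pivot exits the horizon can be read in two ways. Identifying $\phi_\star$ with $\phi_0$ gives $y_\star=57.47$. Counting $57.5$ e-folds back from the end with the first correction to $\mathcal F$, which is rough near the end of inflation, gives $y_\star\approx56.6$. Evaluating (5.1) and (5.3) for each:

| $f_0$ | $\tilde f/f_0$ for $y_\star=56.6$ | $\tilde f/f_0$ for $y_\star=57.47$ | fitted in [1] |
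|---|---|---|---|
| $4\times10^{-4}$ | 1.037 | 1.046 | 1.04 |
| $10^{-3}$ | 1.026 | 1.036 | 1.03 |

The two readings bracket both fitted values, and each reproduces their difference of $0.01$.

For strong drift the shift is no longer small. With $p_f=10$ and $\alpha=200$ at resonance, the observed frequency exceeds its horizon-exit value by a factor $(y_r/y_k)^{9/2}\approx1.4$.

## 6 Conclusions

The spectrum of a rapidly modulated inflaton is determined by a featureless mode equation and two integrals over a background with no oscillations. This holds for any drift and any barrier height allowed by the assumptions of §2.1, with no expansion in slow roll. Two facts make it possible: the rotating frame (2.14) is exact for a cosine modulation, and time reversal removes the corrections that would spoil the phase.

The result has limits. It is asymptotic in $1/\alpha$, and we have not computed the constants in the error term. That error is measured against the envelope, so the depth of the troughs is not controlled at large $S$. We have also neglected loops and the backreaction of the produced quanta, both of which become important at sufficiently large amplification [10, 19].

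We have not analyzed any data. Existing limits on the drifting templates of [1] can be translated into limits on the microscopic decay constant using (5.3), and future searches can use (3.8) and (5.1) directly.

## References

[1] R. Flauger, L. McAllister, E. Silverstein and A. Westphal, "Drifting oscillations in axion monodromy," arXiv:1412.1814.

[2] Planck Collaboration, "Planck 2018 results. X. Constraints on inflation," arXiv:1807.06211.

[3] S. Hannestad, R. Lumbye, A. Nygaard and T. Tram, "Features investigated: A detailed study of axion monodromy inflation using CLiENT," arXiv:2611.27265.

[4] E. Silverstein and A. Westphal, arXiv:0803.3085; L. McAllister, E. Silverstein and A. Westphal, arXiv:0808.0706.

[5] R. Flauger, L. McAllister, E. Pajer, A. Westphal and G. Xu, "Oscillations in the CMB from Axion Monodromy Inflation," arXiv:0907.2916.

[6] X. Chen, R. Easther and E. A. Lim, arXiv:0801.3295; R. Flauger and E. Pajer, arXiv:1002.0833.

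[7] X. Chen, "Primordial Features as Evidence for Inflation," arXiv:1104.1323.

[8] H. Motohashi and W. Hu, "Running from Features: Optimized Evaluation of Inflationary Power Spectra," arXiv:1503.04810.

[9] V. Miranda, W. Hu, C. He and H. Motohashi, "Nonlinear Excitations in Inflationary Power Spectra," arXiv:1510.07580.

[10] N. Fonseca, E. Morgante, R. Sato and G. Servant, "Axion Fragmentation," arXiv:1911.08472.

[11] C. Eröncel, R. Sato, G. Servant and P. Sørensen, "ALP Dark Matter from Kinetic Fragmentation: Opening up the Parameter Window," arXiv:2206.14259.

[12] P. B. Greene, L. Kofman and A. A. Starobinsky, "Sine-Gordon Parametric Resonance," hep-ph/9808477.

[13] V. A. Koutvitsky and E. M. Maslov, "Analytical study of the parametric instability of an oscillating scalar field in an expanding universe," arXiv:1901.09914.

[14] E. M. Stein, *Harmonic Analysis*, Princeton University Press (1993), Ch. VIII.

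[15] S. C. Miller and R. H. Good, Phys. Rev. **91**, 174 (1953).

[16] F. W. J. Olver, "Second-order linear differential equations with two turning points," Phil. Trans. R. Soc. A **278**, 137 (1975).

[17] C. Zener, Proc. R. Soc. A **137**, 696 (1932).

[18] I. S. Gradshteyn and I. M. Ryzhik, *Table of Integrals, Series, and Products*, §§9.246–9.247.

[19] K. Inomata, M. Braglia, X. Chen and S. Renaux-Petel, "Questions on calculation of primordial power spectrum with large spikes: the resonance model case," arXiv:2211.02586.
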